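\documentclass[12pt]{amsart}
\usepackage{amssymb,mathabx}
\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ID}{\mathcal{ID}^{\boxplus}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Stripping two-state free convolution semigroups]{Coefficient stripping of two-state free convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mc J$ be the coefficient stripping map. We prove that a family $\{\wt\mu_t\}$, with mean and non-zero variance proportional to $t$, is the first component of a two-state free convolution semigroup if and only if the Voiculescu transform of $\mc J[\wt\mu_t]$ is affine in $t$. In particular, $\rho\boxplus\tau^{\boxplus t}$ exists for all $t\ge0$ exactly when the subordination distribution $\tau\boxright\rho$ is freely infinitely divisible. This answers a question of Anshelevich. The initial conditions $\rho$ with this property are the monotone multiples of a single measure. We also determine when the slope of the affine family is a multiple of the Voiculescu transform of a probability measure. This always holds for compactly supported $\rho$, but can fail even when all moments are finite, which settles a second problem of Anshelevich. For moment functionals, and for pairs of bounded operators, the first question has a negative answer.
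\end{abstract}

\maketitle

\section{Introduction}

If a probability measure $\nu$ on $\R$ has mean $\beta$ and variance $\gamma>0$, then its Cauchy transform can be written as
\[
G_\nu(z)=\int_\R\frac{d\nu(x)}{z-x}=\frac{1}{z-\beta-\gamma\,G_{\mc J[\nu]}(z)}
\]
for a unique probability measure $\mc J[\nu]$. When all moments are finite, $\mc J$ deletes the first pair of Jacobi parameters, and for this reason it is known as coefficient stripping.

Building on work of Belinschi and Nica \cite{BN08}, Anshelevich \cite{Ans15} showed that $\mc J$ turns a free convolution semigroup into a semicircular evolution. He then considered the more general equation
\begin{equation}\label{Eq:Evolution}
\mc J[\wt\mu_t]=\rho\boxplus\omega^{\boxplus(t/p)},\qquad t>0 .
\end{equation}
Here $\rho,\omega$ are probability measures, $p>0$, and the right-hand side is the probability measure with Voiculescu transform $\phi_\rho+(t/p)\phi_\omega$, if there is one. The main result of \cite{Ans15}, Theorem~2 there, has two directions. If the subordination distribution $\omega\boxright\rho$ is freely infinitely divisible, then the right-hand side of \eqref{Eq:Evolution} exists for all $t$, and arises from a semigroup $\{(\wt\mu_t,\mu_t)\}$ for the two-state free convolution. Conversely, every such semigroup of \emph{compactly supported} measures with $\Var[\wt\mu_1]>0$ satisfies \eqref{Eq:Evolution}. Two problems were left open in that paper. Does the mere existence of $\rho\boxplus\tau^{\boxplus t}$ for all $t\ge0$ force $\tau\boxright\rho$ to be freely infinitely divisible? And does \eqref{Eq:Evolution} hold for every semigroup with finite variance? We know of no later work on either problem. In this article we solve both, and replace each direction of the theorem by a necessary and sufficient condition.

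The answer to the first problem is yes. More generally, we show in Theorem~\ref{Thm:Main} that, with no moment assumptions, a family $\{\nu_t:t\ge0\}$ of probability measures satisfies
\[
\phi_{\nu_t}=\phi_\rho+t\psi\quad\text{for some function }\psi
\]
if and only if
\[
\nu_t=\rho\rhd\mu^{\boxplus t}\quad\text{for some freely infinitely divisible }\mu,
\]
where $\rhd$ is the monotone convolution. This characterizes the stripped two-state semigroups on the whole domain of $\mc J$. Theorem~\ref{Thm:Reduction} then describes all the solutions with a given slope $\psi$. In particular, for every probability measure $\tau$ there is a measure $\tau_*$ such that
\[
\rho\boxplus\tau^{\boxplus t}\text{ exists for all }t\ge0
\quad\Longleftrightarrow\quad
\rho=\tau_*\rhd\kappa\text{ for some probability measure }\kappa .
\]

The second problem asks whether $p\psi=\phi_\omega$ for some $p>0$ and some probability measure $\omega$. The answer is no, and Theorem~\ref{Thm:Positivity} determines exactly for which semigroups, and for which $p$, it is so. One first cancels the greatest common factor of $\rho$ and $\mu$, and then compares two Poisson integrals. It follows that \eqref{Eq:Evolution} holds, with an explicit $p$, whenever $\rho$ has compact support, regardless of $\mu$. If $\mu$ is compactly supported and not a point mass, it holds only then. Moreover, every freely infinitely divisible $\mu$ other than a point mass or a Cauchy distribution occurs in a counterexample. In the last section we show that the positive answer to the first problem does not carry over to the algebraic and multivariate settings of \cite{Ans15}.

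Several ingredients have earlier sources. The passage from $\mu$ to an affine family (Lemma~\ref{Lemma:Affine}) is the computation in \cite{Ans15}. Our converse follows the characteristics of Voiculescu's Burgers-type equation \cite{VDN}, and is justified by a special case of the Bernstein--Siciak theorem on separate analyticity \cite{Sic69}. The greatest common factor is an analog of the one constructed for entire functions by Eremenko and Rubel \cite{ER96}. In \cite{Ans15}, $\omega$ was obtained from the superconvergence theorem of Bercovici and Voiculescu \cite{BV95}, which needs analyticity at infinity. Closer to Theorem~\ref{Thm:Positivity} is the work of Chistyakov and G\"otze \cite{CG11}, who used a component of the set $\{\im(z+\phi(z))>0\}$ to decide which polynomials $\phi$ in $1/z$ are Voiculescu transforms.

\section{Background}

\begin{Notation}
We write $\mc P$ for the probability measures on $\R$, $\ID$ for the freely infinitely divisible ones, $\sigma$ for the standard semicircular distribution, and $F_\nu=1/G_\nu$. A \emph{truncated cone} is a set $\{x+iy:|x|<\eta y,\ y>M\}$. A statement holds \emph{near infinity} if for each $\eta$ it holds on such a cone for large $M$. Let $\mc G$ be the space of germs of functions $\psi$ which are analytic near infinity and satisfy $\psi(z)=o(z)$ in each cone. The germs $z+\psi(z)$, $\psi\in\mc G$, form a group under composition, and $f^{-1}$ denotes the inverse in this group. Results of \cite{Ans15} are numbered as in its arXiv version; our $\rho$ is called $\wt\rho$ there.
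\end{Notation}

\subsection{Transforms and convolutions}

For the facts on $F$-transforms, Voiculescu transforms and infinite divisibility, see Section~5 of \cite{BV93}. An analytic map $f:\C^+\to\C^+\cup\R$ has a unique Nevanlinna representation
\[
f(z)=kz+c+\int_\R\frac{1+xz}{x-z}\,d\alpha(x),
\]
with $k\ge0$, $c\in\R$, and $\alpha$ a finite positive measure. Here $f(z)/z\to k$ in each cone, and $\im f(z)\ge k\im z$. The map is an \emph{$F$-transform}, that is, $f=F_\nu$ for some $\nu\in\mc P$, if and only if $k=1$. We then write $\alpha=\alpha_\nu$. One has $\Var[\nu]=\int(1+x^2)\,d\alpha_\nu$. Compact support of $\nu$, compact support of $\alpha_\nu$, and meromorphy of $F_\nu$ at $\infty$ are equivalent.

The Voiculescu transform $\phi_\nu(z)=F_\nu^{-1}(z)-z$ belongs to $\mc G$ and determines $\nu$. Put
\[
\mc V=\{\phi_\nu:\nu\in\mc P\}\subset\mc G .
\]
The free convolution, the monotone convolution, and the subordination distribution \cite{Len07,Nic09} are the operations on $\mc P$ given by
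\[
\phi_{\nu\boxplus\kappa}=\phi_\nu+\phi_\kappa,\qquad
F_{\nu\rhd\kappa}=F_\nu\circ F_\kappa,\qquad
\phi_{\nu\boxright\kappa}=\phi_\nu\circ F_\kappa .
\]
We say that $\rho\boxplus\tau^{\boxplus t}$ \emph{exists} if $\phi_\rho+t\phi_\tau\in\mc V$.

A germ in $\mc G$ equals $\phi_\mu$ for some $\mu\in\ID$ if and only if it extends to an analytic map $\C^+\to\C^-\cup\R$. In that case we denote by $\lambda_\mu$ the Nevanlinna measure of $-\phi_\mu$, and by $\mu_t=\mu^{\boxplus t}$ the corresponding semigroup. Thus
\begin{equation}\label{Eq:ID}
F_{\mu_t}(z)+t\phi_\mu(F_{\mu_t}(z))=z,\qquad z\in\C^+ .
\end{equation}
If $\mu\in\ID$, then $\mu\boxright\kappa\in\ID$ for every $\kappa\in\mc P$.

\subsection{Two-state semigroups}

The two-state free convolution of pairs $(\wt\mu,\mu)$ adds the transforms $\phi_\mu$ and $\phi_{\wt\mu,\mu}$, where $\phi_{\wt\mu,\mu}(F_\mu(z))=z-F_{\wt\mu}(z)$. We need only the following description of its weakly continuous semigroups, which is Lemma~4 of \cite{Ans15} together with the parametrization deduced there from Theorem~4.1 of \cite{Wan11}. The semigroups $\{(\wt\mu_t,\mu_t)\}$ with $0<\Var[\wt\mu_1]<\infty$ correspond bijectively to the choices of $\wt\beta\in\R$, $\wt\gamma>0$, $\rho\in\mc P$ and $\mu\in\ID$. Namely, $\mu_t=\mu^{\boxplus t}$, and $\wt\mu_t$ is the measure with mean $\wt\beta t$ and variance $\wt\gamma t$ such that
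\begin{equation}\label{Eq:Two-state}
\mc J[\wt\mu_t]=\rho\rhd\mu_t,\qquad t>0 .
\end{equation}

\begin{Defn}
A \emph{datum} is an element $(\rho,\mu)\in\mc P\times\ID$. Its \emph{direction} is
\[
\psi=\phi_\mu\circ F_\rho^{-1}\in\mc G .
\]
The datum is \emph{representable} if $p\psi\in\mc V$ for some $p>0$. For $\kappa\in\mc P$, put
\[
(\rho,\mu)\cdot\kappa=(\rho\rhd\kappa,\ \mu\boxright\kappa).
\]
A datum is \emph{reduced} if it can be written as $(\rho_0,\mu_0)\cdot\kappa$ only with $\kappa$ a point mass.
\end{Defn}

This is a right action of $(\mc P,\rhd)$. It composes both $F_\rho$ and $\phi_\mu$ with $F_\kappa$, and so preserves the direction.

\begin{Lemma}\label{Lemma:Affine}
If $(\rho,\mu)$ has direction $\psi$, then $\phi_{\rho\rhd\mu_t}=\phi_\rho+t\psi$ for all $t\ge0$. For $\omega\in\mc P$ and $p>0$, the germ $\phi_\omega/p$ is the direction of the datum $(\omega,\mu')$, where $\phi_{\mu'}(z)=(z-F_\omega(z))/p$.
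\end{Lemma}

\begin{proof}
We have $F_{\rho\rhd\mu_t}^{-1}=F_{\mu_t}^{-1}\circ F_\rho^{-1}=F_\rho^{-1}+t\,\phi_\mu\circ F_\rho^{-1}$. For the second claim, $\im(z-F_\omega(z))\le0$ and $z-F_\omega(z)=\phi_\omega(F_\omega(z))$.
\end{proof}

Comparing affine functions of $t$, we see that a two-state semigroup satisfies \eqref{Eq:Evolution} for some choice of the parameters if and only if its datum is representable. In that case $\phi_\omega=p\psi$ and $\omega\boxright\rho=\mu^{\boxplus p}$, so the full conclusion of Theorem~2(c) of \cite{Ans15} holds.

\begin{Lemma}\label{Lemma:Compact}
For $\nu,\kappa\in\mc P$ we have $\alpha_\kappa\le\alpha_{\nu\rhd\kappa}$. The measure $\nu\rhd\kappa$ has compact support if and only if both $\nu$ and $\kappa$ do.
\end{Lemma}

\begin{proof}
The function $F_\nu\circ F_\kappa-F_\kappa$ has non-negative imaginary part, which gives the inequality. So if $\nu\rhd\kappa$ has compact support, then so does $\kappa$, and $F_\nu=F_{\nu\rhd\kappa}\circ F_\kappa^{-1}$ is meromorphic at $\infty$. The converse follows by composing functions meromorphic at $\infty$.
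\end{proof}

\begin{Lemma}\label{Lemma:Julia}
Let $f,k:\C^+\to\C^+$ be analytic, and let $f\circ k$ be an $F$-transform. Then there is an automorphism $m$ of $\C^+$ such that $m\circ k$ and $f\circ m^{-1}$ are $F$-transforms.
\end{Lemma}

\begin{proof}
Transfer the maps to the unit disk, with $\infty$ corresponding to $1$. By the Schwarz lemma, $1-|f(\zeta)|\ge c(1-|\zeta|)$ for some $c>0$. Therefore
\[
\liminf_{z\to1}\frac{1-|k(z)|}{1-|z|}\le\frac1c\liminf_{z\to1}\frac{1-|f(k(z))|}{1-|z|}<\infty .
\]
By the Julia--Carath\'eodory theorem, $k$ has at $1$ a unimodular non-tangential limit and a finite, non-zero angular derivative. Returning to $\C^+$, we may thus choose $m$ so that $m(k(iy))/iy\to1$. The non-tangential limit of $f(m^{-1}(z))/z$ exists. Evaluating it along the curve $m(k(iy))$, we find that it equals $1$.
\end{proof}

The last lemma is a special case of the Bernstein--Siciak theorem \cite{Sic69}. We recall the classical argument.

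\begin{Lemma}\label{Lemma:Separate}
Let $f:\C^+\times[0,T]\to\C$ be bounded, and analytic in the first variable. Suppose that for some open disk $K\subset\C^+$, its restriction to $K\times[0,T]$ extends to a bounded analytic function on $K\times\{|t|<2T\}$. Then $f$ extends analytically to a neighborhood of $\C^+\times[0,T]$ in $\C^2$.
\end{Lemma}

\begin{proof}
By Vitali's theorem, $f$ is continuous. Let $c_n(z)$ be the coefficients of $x\mapsto f(z,T(1+x)/2)$ with respect to the Chebyshev polynomials $P_n$ on $[-1,1]$. They are analytic and uniformly bounded on $\C^+$. Let $E_R$ be the interior of the ellipse with foci $\pm1$ and sum of semi-axes $R$. For $z\in K$ our function of $x$ is analytic and uniformly bounded on $E_2$, so $|c_n|\le C2^{-n}$ on $K$. By the two-constants theorem, for every compact $L\subset\C^+$ there are $\theta>0$ and $C'$ such that $|c_n|\le C'2^{-\theta n}$ on $L$. Since $|P_n|\le R^n$ on $E_R$, the series $\sum c_n(z)P_n(x)$ converges uniformly on $L\times E_R$ for $R=2^{\theta/2}$. Its sum is the required extension.
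\end{proof}

\section{Analytic results in one variable}

\subsection{Affine families}

\begin{Prop}\label{Prop:Segment}
Let $\rho\in\mc P$, $\psi\in\mc G$ and $T>0$. Suppose that $\phi_\rho+t\psi\in\mc V$ for $0\le t\le T$. Then $\varphi=\psi\circ F_\rho$ extends analytically to $\C^+$, and
\begin{equation}\label{Eq:Segment}
T\im\varphi(u)\le\im F_\rho(u)-\im u,\qquad u\in\C^+ .
\end{equation}
\end{Prop}

\begin{proof}
Let $F(\cdot,t)$ be the $F$-transform corresponding to $\phi_\rho+t\psi$. Choose $M$ so that $|\phi_\rho(w)|+2T|\psi(w)|\le|w|/12$ on $\Gamma=\{|\re w|<\im w,\ \im w>M\}$. For $t\in[0,T]$ the map $w+\phi_\rho(w)+t\psi(w)$ sends $\Gamma$ into $\C^+$, so by the identity theorem
\begin{equation}\label{Eq:Cone}
F\bigl(w+\phi_\rho(w)+t\psi(w),\,t\bigr)=w,\qquad w\in\Gamma,\ t\in[0,T].
\end{equation}

We first show that $F$ is jointly analytic. Fix $y>2M$, and let $B$ and $K$ be the open disks with center $iy$ and radii $y/2$ and $y/4$. For $|t|<2T$ we have $|\phi_\rho+t\psi|\le y/8$ on $\overline B\subset\Gamma$. By Rouch\'e's theorem, for $z\in K$ and $|t|<2T$ the equation $w+\phi_\rho(w)+t\psi(w)=z$ has exactly one solution $w(z,t)\in B$. It is simple, hence analytic in $(z,t)$. By \eqref{Eq:Cone}, it equals $F(z,t)$ for $t\in[0,T]$. Lemma~\ref{Lemma:Separate}, applied to $1/(F+i)$, shows that $F$ extends analytically to a neighborhood of $\C^+\times[0,T]$.

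Substituting $w=F_\rho(u)$ in \eqref{Eq:Cone}, we get
\begin{equation}\label{Eq:Characteristic}
F(u+t\varphi(u),t)=F_\rho(u),\qquad t\in[0,T],
\end{equation}
for $u$ in a truncated cone. Differentiation at $t=0$ gives $\varphi(u)=-\partial_tF(u,0)/F_\rho'(u)$. So $\varphi$ extends meromorphically to $\C^+$. Let $U$ be the complement of its poles. The difference of the two sides of \eqref{Eq:Characteristic} is analytic near $U\times\{0\}$. Its Taylor coefficients in $t$ are analytic on the connected set $U$ and vanish on an open subset, so they vanish on $U$.

Now let $u\in U$ and $\im\varphi(u)>0$. Then $u+t\varphi(u)\in\C^+$ for all $t\in[0,T]$. The left-hand side of \eqref{Eq:Characteristic} is thus real-analytic on $[0,T]$, and so \eqref{Eq:Characteristic} holds on this whole interval. Since $F$-transforms do not decrease imaginary parts,
\[
\im F_\rho(u)=\im F(u+T\varphi(u),T)\ge\im u+T\im\varphi(u).
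\]
If $\im\varphi(u)\le0$, this inequality is trivial. So \eqref{Eq:Segment} holds on $U$. Finally, $\im\varphi$ would be unbounded above near a pole, and therefore $U=\C^+$.
\end{proof}

Equality holds in \eqref{Eq:Segment} for $\rho\in\ID$ and $\psi=-\phi_\rho/T$. For $\psi=\phi_\tau$, the proposition implies that $\tau\boxright\rho$ is freely quasi-infinitely divisible in the sense of \cite{HMSU}.

\begin{Thm}\label{Thm:Main}\
\begin{enumerate}
\item
Let $\rho\in\mc P$ and $\psi\in\mc G$. Then $\phi_\rho+t\psi\in\mc V$ for all $t\ge0$ if and only if $\psi\circ F_\rho=\phi_\mu$ for some $\mu\in\ID$. The corresponding measures are $\rho\rhd\mu^{\boxplus t}$.
\item
For $\rho,\tau\in\mc P$, the measure $\rho\boxplus\tau^{\boxplus t}$ exists for all $t\ge0$ if and only if $\tau\boxright\rho\in\ID$.
\item
Let $\wt\beta\in\R$, $\wt\gamma>0$, and let $\wt\mu_t\in\mc P$, $t\ge0$, have mean $\wt\beta t$ and variance $\wt\gamma t$. Then $\{\wt\mu_t\}$ is the first component of a two-state free convolution semigroup if and only if there are $\phi,\psi\in\mc G$ with
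\[
\phi_{\mc J[\wt\mu_t]}=\phi+t\psi,\qquad t>0 .
\]
In that case $\phi=\phi_\rho$ for some $\rho\in\mc P$, and the second component is uniquely determined by $\phi_\mu=\psi\circ F_\rho$.
\end{enumerate}
\end{Thm}

\begin{proof}
If $\phi_\rho+t\psi\in\mc V$ for all $t$, let $T\to\infty$ in \eqref{Eq:Segment}. We find that $\psi\circ F_\rho\in\mc G$ extends to a map $\C^+\to\C^-\cup\R$, so it equals $\phi_\mu$ with $\mu\in\ID$. The rest of part (a) is Lemma~\ref{Lemma:Affine}. Part (b) is the case $\psi=\phi_\tau$.

In part (c), necessity follows from \eqref{Eq:Two-state} and Lemma~\ref{Lemma:Affine}. These also identify $\phi$ and $\psi$ in terms of the datum, which gives uniqueness. For sufficiency, let $F_t=F_{\mc J[\wt\mu_t]}$. As in \eqref{Eq:Cone}, $F_t(w+\phi(w)+t\psi(w))=w$ for $0<t\le1$ and $w$ in a fixed truncated cone. By Montel's theorem, along some sequence $t\to0$ the maps $F_t$ converge locally uniformly to a self-map $F$ of $\C^+$ with $F(w+\phi(w))=w$. So $F=F_\rho$ and $\phi=\phi_\rho$ for some $\rho\in\mc P$. By part (a), $\mc J[\wt\mu_t]=\rho\rhd\mu_t$ with $\mu\in\ID$, and \eqref{Eq:Two-state} applies.
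\end{proof}

\begin{Example}
No open interval of times can be omitted in part (a). By a result of Lehner and of Chistyakov and G\"otze \cite[Section~2]{CG11}, for $r_2>0$ and $r_3\in\R$,
\begin{equation}\label{Eq:Cubic}
\frac{r_2}{z}+\frac{r_3}{z^2}\in\mc V\quad\Longleftrightarrow\quad27r_3^2\le r_2^3 .
\end{equation}
Take $\rho=\sigma$ and $\psi(z)=1/z+c/z^2$. Then $\phi_\rho+t\psi\in\mc V$ if and only if $27c^2t^2\le(1+t)^3$. This holds for all $t$ precisely when $|c|\le1/2$. As predicted, this is also the condition for $\psi\circ F_\sigma=G_\sigma+cG_\sigma^2$ to map $\C^+$ into $\C^-$. For $c$ slightly larger than $1/2$, the inequality fails only on an arbitrarily short interval around $t=2$. Rescaling $\psi$ moves this interval to any positive time.
\end{Example}

\subsection{Initial conditions}

We will use Weyl's surface of function elements, with the ramified ones included \cite[Chapter~I]{Weyl}. An \emph{element} is a germ at $s=0$ of an injective analytic map $(f(s),g(s))$ into $\C^2$ with $f$ non-constant, taken up to a conformal change of $s$. The elements form a Hausdorff complex manifold $\mc R$ of dimension one. A chart at $(f,g)$ sends a small $s_0$ to the element $(f,g)(s_0+\cdot)$. The functions $W=f(0)$ and $Z=g(0)$ are analytic on $\mc R$.

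Every analytic map $(f,g):\C^+\to\C^2$ with $f$ non-constant has a unique analytic \emph{lift} $\ell:\C^+\to\mc R$ such that $(W,Z)\circ\ell=(f,g)$. Indeed, at a point where $f'\ne0$, the value of $\ell$ has to be the germ of $(f,g)$ at that point. This gives uniqueness, and reduces existence to a local question. In a suitable local coordinate, $f=f(0)+s^k$ and $g=\sum c_ns^n$. Let $d$ be the greatest common divisor of $k$ and all $n$ with $c_n\neq0$. Then $(f,g)$ is an injective function of $s^d$ near $0$, and $\ell$ is the corresponding chart evaluated at $s^d$.

\begin{Thm}\label{Thm:Reduction}
Let $\psi$ be the direction of some datum. Then there is a reduced datum $(\rho_*,\mu_*)$ such that the data with direction $\psi$ are exactly
\[
(\rho_*,\mu_*)\cdot\kappa,\qquad\kappa\in\mc P .
\]
Different $\kappa$ give different data. Every reduced datum with direction $\psi$ has the same property, and differs from $(\rho_*,\mu_*)$ by the action of a point mass.
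\end{Thm}

\begin{proof}
Let $(\rho,\mu)$ have direction $\psi$. If $\psi$ is constant, then $\phi_\mu=\psi$, and we take $(\rho_*,\mu_*)=(\delta_0,\mu)$.

Otherwise $\im\phi_\mu<0$ on $\C^+$, and so $\im\psi<0$ on a truncated cone $\Gamma$. For $w\in\Gamma$, let $e(w)$ be the element $(w+s,\psi(w+s))$. Let $S$ be the component of the open set
\[
\{\im W>0,\ \im Z<0\}\subset\mc R
\]
which contains $e(\Gamma)$. For any datum $(\rho',\mu')$ with direction $\psi$, the lift $\ell'$ of $(F_{\rho'},\phi_{\mu'})$ equals $e\circ F_{\rho'}$ on some truncated cone. By connectedness, $\ell'(\C^+)\subset S$.

Since $W:S\to\C^+$ is non-constant, the uniformization theorem provides a universal covering map $\pi:\C^+\to S$. Write the lift of $(F_\rho,\phi_\mu)$ as $\pi\circ k$, so that
\[
F_\rho=(W\circ\pi)\circ k,\qquad\phi_\mu=(Z\circ\pi)\circ k .
\]
By Lemma~\ref{Lemma:Julia}, we may choose $\pi$ so that $k$ and $W\circ\pi$ are $F$-transforms. Define $\rho_*$ by $F_{\rho_*}=W\circ\pi$. The map $Z\circ\pi:\C^+\to\C^-$ equals $\phi_\mu\circ k^{-1}$ near infinity. So it belongs to $\mc G$, and equals $\phi_{\mu_*}$ for some $\mu_*\in\ID$. The datum $(\rho_*,\mu_*)$ has direction $\psi$, and its lift is $\pi$.

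Now let $(\rho',\mu')$ and $\ell'$ be as above. On a truncated cone, $k_0=F_{\rho_*}^{-1}\circ F_{\rho'}$ satisfies $\pi\circ k_0=e\circ F_{\rho'}=\ell'$. Since $\pi$ is a covering and $\C^+$ is simply connected, $k_0$ extends to an analytic map $k':\C^+\to\C^+$ with $\pi\circ k'=\ell'$. As $k'(iy)/iy\to1$, we have $k'=F_\kappa$ for some $\kappa\in\mc P$. Applying $W$ and $Z$ gives $(\rho',\mu')=(\rho_*,\mu_*)\cdot\kappa$.

The measure $\kappa$ is unique because $F_\kappa=F_{\rho_*}^{-1}\circ F_{\rho'}$ near infinity. If $(\rho_*,\mu_*)=(\rho_0,\mu_0)\cdot\kappa$, then also $(\rho_0,\mu_0)=(\rho_*,\mu_*)\cdot\kappa'$ for some $\kappa'$, and uniqueness gives $\kappa'\rhd\kappa=\delta_0$. By Lemma~\ref{Lemma:Compact}, $\alpha_\kappa=0$. So $(\rho_*,\mu_*)$ is reduced. The last claim follows from the definition of a reduced datum, since point masses are invertible in $(\mc P,\rhd)$.
\end{proof}

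\begin{Remark}\label{Remark:gcd}
Suppose that $\mu$ has finite variance $\gamma>0$. Then $\phi_\mu=\beta+\gamma G_\xi$ for some $\beta\in\R$ and $\xi\in\mc P$ \cite{Maa92}. If $\mu=\mu_0\boxright\kappa$ with $\mu_0\in\ID$, then $\gamma/(\phi_{\mu_0}-\beta)$ is a self-map of $\C^+$ whose composition with $F_\kappa$ is $F_\xi$. So it is an $F$-transform, and
\[
\phi_{\mu_0}=\beta+\gamma G_{\xi_0},\qquad\xi=\xi_0\rhd\kappa
\]
for some $\xi_0\in\mc P$. Conversely, a factorization $\xi=\xi_0\rhd\kappa$ defines such a $\mu_0$. Thus in the factorization $(\rho,\mu)=(\rho_*,\mu_*)\cdot\kappa$, the measure $\kappa$ is the greatest common right divisor of $\rho$ and $\xi$ in $(\mc P,\rhd)$.
\end{Remark}

\begin{Cor}
For each $\tau\in\mc P$ there is $\tau_*\in\mc P$ such that $\rho\boxplus\tau^{\boxplus t}$ exists for all $t\ge0$ if and only if $\rho=\tau_*\rhd\kappa$ for some $\kappa\in\mc P$. The measure $\tau_*$ is a point mass if and only if $\tau\in\ID$. If $\tau$ is singular with respect to Lebesgue measure, one can take $\tau_*=\tau$.
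\end{Cor}

\begin{proof}
By Lemma~\ref{Lemma:Affine}, $\phi_\tau$ is a direction. Let $(\tau_*,\mu_*)$ be a reduced datum for it. The first claim follows from Theorems~\ref{Thm:Main} and \ref{Thm:Reduction}. The second follows by taking $\rho=\delta_0$.

For the third, Lemma~\ref{Lemma:Affine} and Theorem~\ref{Thm:Reduction} give $\kappa$ with $F_\tau=F_{\tau_*}\circ F_\kappa$ and $z-F_\tau=\phi_{\mu_*}\circ F_\kappa$. Adding these equations shows that $F_\kappa$ is injective. If $\tau$ is singular, then $F_\tau$ has real boundary values almost everywhere. So does $F_\kappa$, because $\im F_\kappa\le\im F_\tau$. By Frostman's theorem, an injective inner function is an automorphism. Hence $F_\kappa$ is a translation.
\end{proof}

\subsection{Representable semigroups}

To a datum $(\rho,\mu)$ we attach the functions
\begin{align*}
a(u)&=\frac{\im F_\rho(u)}{\im u}=1+\int_\R\frac{1+x^2}{|u-x|^2}\,d\alpha_\rho(x),\\
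b(u)&=-\frac{\im\phi_\mu(u)}{\im u}=\int_\R\frac{1+x^2}{|u-x|^2}\,d\lambda_\mu(x)
\end{align*}
on $\C^+$. For $q>0$, let $D_q=\{b<1/q\}$. The function $b$ is non-increasing in $\im u$ and tends to $0$ in each cone. So $D_q$ is connected, and contains truncated cones of every aperture. By \eqref{Eq:ID}, it contains $F_{\mu_q}(\C^+)$. Finally, for $p>0$ let $\Omega_p$ be the component of $\{a>pb\}$ which contains $D_p$.

\begin{Thm}\label{Thm:Positivity}
Let $\psi$ be the direction of some datum, and form $a,b,D_q,\Omega_p$ from a reduced datum with direction $\psi$.
\begin{enumerate}
\item
For $p>0$, we have $p\psi\in\mc V$ if and only if $a\le1+pb$ on $\Omega_p$.
\item
The data with direction $\psi$ are representable if and only if $a$ is bounded on $D_q$ for some $q>0$. More precisely, if $a\le C$ on $D_q$, then $Cq\,\psi\in\mc V$; and if $p\psi\in\mc V$, then $a\le2$ on $D_p$.
\end{enumerate}
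In both parts, the condition remains sufficient when it is formed from any datum with direction $\psi$.
\end{Thm}

\begin{proof}
Let $(\rho,\mu)$ be the datum in question, and put
\[
H=F_\rho+p\phi_\mu,\qquad\text{so that}\qquad\im H(u)=(a(u)-pb(u))\im u .
\]
Near infinity, $H(F_\rho^{-1}(w))=w+p\psi(w)$. Consequently, if $H\circ r=\mathrm{id}$ for some $F$-transform $r$, then $F_\omega=F_\rho\circ r$ defines $\omega\in\mc P$ with $\phi_\omega=p\psi$.

\emph{Necessity.} Suppose that the datum is reduced and $p\psi=\phi_\omega$. By Lemma~\ref{Lemma:Affine} and Theorem~\ref{Thm:Reduction}, there is $\kappa\in\mc P$ with
\[
F_\omega=F_\rho\circ F_\kappa,\qquad z-F_\omega=p\,\phi_\mu\circ F_\kappa .
\]
Adding, we get $H\circ F_\kappa=\mathrm{id}$. So $F_\kappa(H(u))=u$ near infinity. Since $H$ maps the domain $\Omega_p$ into $\C^+$, this identity holds on all of $\Omega_p$. Hence $\im H(u)\le\im u$ there, that is, $a\le1+pb$. In particular $a\le2$ on $D_p$.

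\emph{Sufficiency in (a).} By the minimum principle for $\im H$, the domain $\Omega_p$ contains the interior of each Jordan curve lying in it. So there is a conformal map $r$ of $\C^+$ onto $\Omega_p$. Since $F_{\mu_p}=r\circ(r^{-1}\circ F_{\mu_p})$, Lemma~\ref{Lemma:Julia} allows us to take $r$ to be an $F$-transform. Then $H\circ r$ is a self-map of $\C^+$ asymptotic to $z$, and so $\im H(r(z))\ge\im z$. Define
\[
v=\im H-\im r^{-1}\ \text{ on }\Omega_p,\qquad v=0\ \text{ on }\C^+\setminus\Omega_p .
\]
On $\Omega_p$ we have $0\le v\le\im H$, and $\im H$ vanishes on $\partial\Omega_p\cap\C^+$. Thus $v$ is continuous and subharmonic on $\C^+$. The hypothesis gives $v(u)\le\im u$, so $v$ tends to $0$ on $\R$. In each cone $v(u)=o(|u|)$, because $H$ and $r^{-1}$ are both asymptotic to $u$. Outside the cone of aperture $\eta$ we have $v(u)\le\im u\le|u|/\eta$. So $v(u)=o(|u|)$ uniformly in $\C^+$, and $v=0$ by the Phragm\'en--Lindel\"of principle. Therefore $H(r(z))-z$ is a real constant. After a translation of $z$, $H\circ r=\mathrm{id}$.

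\emph{Sufficiency in (b).} Let $a\le C$ on $D_q$, and take $p=Cq$. The function $CF_{\mu_q}-F_\rho\circ F_{\mu_q}$ has non-negative imaginary part, and its quotient by $z$ tends to $C-1$. By the Nevanlinna representation, it equals $(C-1)z-\phi_\nu(z)$ for some $\nu\in\ID$. Using \eqref{Eq:ID},
\[
H(F_{\mu_q}(z))=F_\rho(F_{\mu_q}(z))+C\bigl(z-F_{\mu_q}(z)\bigr)=z+\phi_\nu(z).
\]
So $r=F_{\mu_q}\circ F_\nu$ satisfies $H\circ r=\mathrm{id}$.

Neither sufficiency argument used that the datum is reduced.
\end{proof}

The next corollary makes no reference to the reduction.

\begin{Cor}\label{Cor:Cases}
Let $\mu\in\ID$.
\begin{enumerate}
\item
Suppose that $\mu$ is not a point mass. If $\alpha_\rho\le C\lambda_\mu$ outside a compact set, then $(\rho,\mu)$ is representable. If $\rho$ is supported in $[-R,R]$, $R>0$, then one can take
\[
p=\frac{2(1+4R^2)}{|\im\phi_\mu(i)|} .
\]
\item
Suppose that $\mu$ has compact support and is not a point mass. Then $(\rho,\mu)$ is representable if and only if $\rho$ has compact support.
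\item
The datum $(\rho,\mu)$ is representable for every $\rho\in\mc P$ if and only if $\mu$ is a point mass or a Cauchy distribution.
\end{enumerate}
In particular, $(\rho,\mu)$ is representable for every $\mu\in\ID$ if and only if $\rho$ has compact support.
\end{Cor}

\begin{proof}
For part (a), let $m=\lambda_\mu(\R)=|\im\phi_\mu(i)|>0$, and suppose that $\alpha_\rho\le C\lambda_\mu$ outside $[-R,R]$. Since $|u-x|^2\le(1+|u|^2)(1+x^2)$, we have $b(u)\ge m/(1+|u|^2)$. So for $q=(1+4R^2)/m$, every $u\in D_q$ satisfies $|u|>2R$, and therefore
\[
a(u)\le1+\frac Cq+\frac1{R^2}\int_{[-R,R]}(1+x^2)\,d\alpha_\rho(x).
\]
If $\rho$ is supported in $[-R,R]$, then so is $\alpha_\rho$. We may then take $C=0$, and the integral equals $\Var[\rho]\le R^2$, so that $a\le2$ on $D_q$. In both cases Theorem~\ref{Thm:Positivity}(b) applies.

For part (b), it remains to prove necessity. Since $\phi_\mu$ is analytic at $\infty$, $\phi_\mu=\beta+\gamma G_\xi$ with $\xi$ compactly supported. Write $(\rho,\mu)=(\rho_*,\mu_*)\cdot\kappa$ with $(\rho_*,\mu_*)$ reduced. By Remark~\ref{Remark:gcd}, $\phi_{\mu_*}=\beta+\gamma G_{\xi_*}$ and $\xi=\xi_*\rhd\kappa$. By Lemma~\ref{Lemma:Compact}, $\xi_*$ and $\kappa$ have compact support. So for the reduced datum, each $D_q$ contains a set $\{u\in\C^+:|u|>R\}$. If the datum is representable, then $\im F_{\rho_*}(u)\le2\im u$ on such a set. By Stieltjes inversion, $\alpha_{\rho_*}$ is supported in $[-R,R]$. Thus $\rho_*$ has compact support, and so does $\rho=\rho_*\rhd\kappa$.

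The measures listed in part (c) are those for which $\phi_\mu$ is constant. For them $\psi=\phi_\mu\in\mc V$. Suppose that $\phi_\mu$ is not constant. Since $b\to0$ in each cone, we can choose $x_1\ge1$ and $x_{n+1}\ge x_n+1$ so that the points $u_n=x_n(1+2^{-n}i)$ satisfy $b(u_n)<1/n$. For $s>0$, define $\rho_s\in\mc P$ by
\[
F_{\rho_s}(u)=u-\frac su+\sum_{n=1}^\infty2^{-n}\,\frac{1+x_nu}{x_n-u} .
\]
For the datum $(\rho_s,\mu)$, the $n$-th term gives $a(u_n)\ge2^n$. So $a$ is unbounded on every $D_q$. By Theorem~\ref{Thm:Positivity}(b), it suffices to find $s$ for which $(\rho_s,\mu)$ is reduced.

Suppose that $(\rho_s,\mu)=(\rho',\mu')\cdot\kappa$, where $\kappa$ is not a point mass. By Lemma~\ref{Lemma:Compact}, $0\ne\alpha_\kappa\le\alpha_{\rho_s}$. So $\alpha_\kappa$ has an isolated atom, at which $F_\kappa$ has a simple pole. In the upper half of a small disk around this pole, $F_\kappa$ takes every sufficiently large value in $\C^+$. Hence there are a positive integer $k$ and $v\in\C^+$, $v\ne ik$, with $F_\kappa(v)=F_\kappa(ik)$. It follows that
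\[
\phi_\mu(v)=\phi_\mu(ik),\qquad F_{\rho_s}(v)=F_{\rho_s}(ik).
\]
The first equation does not involve $s$, and has only countably many solutions $(k,v)$. For each of them with $v\neq ik$, the second equation holds for at most one $s$. So $(\rho_s,\mu)$ is reduced for all but countably many $s$.
\end{proof}

\begin{Example}
Let $\rho$ be the standard Gaussian distribution and $\mu=\sigma$, and define $\wt\mu_t$ by \eqref{Eq:Two-state} with $\wt\beta=0$, $\wt\gamma=1$. In this two-state semigroup all the measures have finite moments of every order, and the second component is semicircular. By Corollary~\ref{Cor:Cases}(b), equation \eqref{Eq:Evolution} does not hold for any choice of the parameters.
\end{Example}

\begin{Example}
Suppose that for large $|x|$, the measures $\alpha_\rho$ and $\lambda_\mu$ have densities comparable to $|x|^{-r}$ and $|x|^{-s}$, where $r,s>1$. If $r\ge s$, the datum is representable by Corollary~\ref{Cor:Cases}(a). If $r<s$, take $u=x+iy$ with $y=x^{2-(r+s)/2}=o(x)$, and let $x\to+\infty$. The interval $[x/2,3x/2]$ contributes terms of order $x^{(s-r)/2}$ to $a(u)$ and $x^{(r-s)/2}$ to $b(u)$. The rest of $b(u)$ tends to $0$ by dominated convergence. So a \emph{reduced} datum of this kind is representable if and only if $r\ge s$.

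The reduction cannot be skipped. For the Cauchy distribution $\rho$ and $\mu=\sigma\boxright\rho$ we have $r=2$ and $s=4$, and yet $\psi=\phi_\sigma$.
\end{Example}

\section{Background II}

In the algebraic setting, a distribution is a unital linear functional $\nu$ on $\C\langle x_1,\dots,x_d\rangle$. Let $M^\nu$ and $R^\nu$ be the generating series, without constant term, of its moments and of its free cumulants, in non-commuting variables $z_1,\dots,z_d$; see \cite{NS06}. The functionals $\rho\boxplus\tau^{\boxplus t}$ and $\tau\boxright\rho$ are always defined, by the series $R^\rho+tR^\tau$ and by Nica's formula \cite{Nic09}
\begin{equation}\label{Eq:Nica}
R^{\tau\boxright\rho}=R^\tau\bigl(z_1(1+M^\rho),\dots,z_d(1+M^\rho)\bigr)\,(1+M^\rho)^{-1} .
\end{equation}
The issue is whether they are positive. As $t\to0$, each non-constant moment of $\mu^{\boxplus t}$ equals $t$ times the corresponding free cumulant of $\mu$, up to $O(t^2)$.

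\section{Algebraic and multivariate results}

The analog of Theorem~\ref{Thm:Main}(b) fails here in two different ways.

\begin{Prop}
For $d=1$, there are positive functionals $\rho,\tau$ such that $\rho\boxplus\tau^{\boxplus t}$ is positive for all $t\ge0$, while $(\tau\boxright\rho)^{\boxplus t}$ is not positive for small $t>0$.
\end{Prop}

\begin{proof}
Let $\tau=\frac12(\delta_{-1}+\delta_1)$, so that $R^\tau=z^2-z^4+\cdots$. Let $R^\rho=\sum_{n\ge1}r_{2n}z^{2n}$ with $r_2=1/2$. Denote by $\Delta_n(t)$ the Hankel determinant of the moments of $\rho\boxplus\tau^{\boxplus t}$ of orders $0,\dots,2n$. Then $\Delta_1(t)=1/2+t$, and
\[
\Delta_n(t)=r_{2n}\Delta_{n-1}(t)+\text{a polynomial in }t,r_2,\dots,r_{2n-2} .
\]
So we can choose $r_4,r_6,\dots$ successively in such a way that every $\Delta_n$ is strictly positive on $[0,1]$. This gives positivity for $0\le t\le1$. For $t\ge1$, both $\rho$ and $\tau^{\boxplus t}$ are positive, and so is their free convolution \cite{NS06}. On the other hand, \eqref{Eq:Nica} gives $R^{\tau\boxright\rho}=z^2-\frac12z^4+\cdots$. Hence the fourth moment of $(\tau\boxright\rho)^{\boxplus t}$ is $-t/2+O(t^2)$.
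\end{proof}

\begin{Prop}
Let $d=2$, $Q=z_1z_1z_2+z_1z_2z_1+z_2z_1z_1$, and
\[
R^\rho=z_1^2+z_2^2,\qquad R^\tau=132z_1^2+z_2^2+12Q .
\]
Then $\tau$ and all $\rho\boxplus\tau^{\boxplus t}$, $t\ge0$, are joint distributions of bounded self-adjoint operators with respect to a tracial state. However, $(\tau\boxright\rho)^{\boxplus t}$ is not positive for small $t>0$.
\end{Prop}

\begin{proof}
Let $108c^2\le1$. By \eqref{Eq:Cubic}, there are freely independent bounded self-adjoint elements $y_+,y_-,y_0$ of a tracial probability space with
\[
R^{y_\pm}=\tfrac14z^2+\tfrac c4z^3,\qquad R^{y_0}=\tfrac12z^2-\tfrac c2z^3 .
\]
By multilinearity of free cumulants, the pair $X_1=\sqrt2(y_+-y_-)$, $X_2=y_++y_-+y_0$ has cumulant series $z_1^2+z_2^2+cQ$. Rescaling $X_1$ and $X_2$, we can realize $Az_1^2+Bz_2^2+EQ$ whenever $A,B>0$ and $108E^2\le A^2B$. Since $108\cdot12^2\le132^2$, this covers $\tau$. It also covers $\rho\boxplus\tau^{\boxplus t}$, for which $A=1+132t$, $B=1+t$ and $E=12t$.

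Let $\mu=\tau\boxright\rho$. By \eqref{Eq:Nica}, up to terms of degree at least five,
\[
R^\mu=R^\tau+132\,z_1(z_1^2+z_2^2)z_1+z_2(z_1^2+z_2^2)z_2 .
\]
Therefore
\[
\mu^{\boxplus t}\bigl[(x_1^2-12x_2)^2\bigr]=(132-24\cdot12+144)\,t+O(t^2)=-12t+O(t^2). \qedhere
\]
\end{proof}

\begin{thebibliography}{HMSU21}

\bibitem[Ans15]{Ans15}
M.~Anshelevich, \emph{Free evolution on algebras with two states, II}, Pacific J. Math. \textbf{276} (2015), no.~2, 257--280; arXiv:1204.0289.

\bibitem[BN08]{BN08}
S.~T. Belinschi and A.~Nica, \emph{On a remarkable semigroup of homomorphisms with respect to free multiplicative convolution}, Indiana Univ. Math. J. \textbf{57} (2008), no.~4, 1679--1713.

\bibitem[BV93]{BV93}
H.~Bercovici and D.~Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. \textbf{42} (1993), no.~3, 733--773.

\bibitem[BV95]{BV95}
H.~Bercovici and D.~Voiculescu, \emph{Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables}, Probab. Theory Related Fields \textbf{103} (1995), no.~2, 215--222.

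\bibitem[CG11]{CG11}
G.~P. Chistyakov and F.~G\"otze, \emph{Characterization problems for linear forms with free summands}, arXiv:1110.1527.

\bibitem[ER96]{ER96}
A.~Eremenko and L.~A. Rubel, \emph{The arithmetic of entire functions under composition}, Adv. Math. \textbf{124} (1996), 334--354.

\bibitem[HMSU21]{HMSU}
I.~Hotta, W.~M{\l}otkowski, N.~Sakuma, and Y.~Ueda, \emph{On freely quasi-infinitely divisible distributions}, arXiv:2107.09473.

\bibitem[Len07]{Len07}
R.~Lenczewski, \emph{Decompositions of the free additive convolution}, J. Funct. Anal. \textbf{246} (2007), no.~2, 330--365.

\bibitem[Maa92]{Maa92}
H.~Maassen, \emph{Addition of freely independent random variables}, J. Funct. Anal. \textbf{106} (1992), no.~2, 409--438.

\bibitem[Nic09]{Nic09}
A.~Nica, \emph{Multi-variable subordination distributions for free additive convolution}, J. Funct. Anal. \textbf{257} (2009), no.~2, 428--463.

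\bibitem[NS06]{NS06}
A.~Nica and R.~Speicher, \emph{Lectures on the combinatorics of free probability}, London Math. Soc. Lecture Note Ser., vol.~335, Cambridge University Press, 2006.

\bibitem[Sic69]{Sic69}
J.~Siciak, \emph{Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\C^n$}, Ann. Polon. Math. \textbf{22} (1969), 145--171.

\bibitem[VDN92]{VDN}
D.~V. Voiculescu, K.~J. Dykema, and A.~Nica, \emph{Free random variables}, CRM Monograph Series, vol.~1, American Mathematical Society, 1992.

\bibitem[Wan11]{Wan11}
J.-C. Wang, \emph{Limit theorems for additive conditionally free convolution}, Canad. J. Math. \textbf{63} (2011), no.~1, 222--240.

\bibitem[Wey64]{Weyl}
H.~Weyl, \emph{The concept of a Riemann surface}, 3rd ed., Addison-Wesley, 1964.

\end{thebibliography}

\end{document}
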